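\documentclass{article}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\II}{\mathcal I}
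\newcommand{\MM}{\mathcal M}
\newcommand{\WW}{\mathcal W}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\NIP}{\mathrm{NIP}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\title{Exactly when invariance implies exchangeability\\ (and the growth threshold for free amalgamation)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braunfeld, Jahel and Marimon gave a sufficient condition, $k$-overlap closedness, for all invariant random expansions of a homogeneous structure by a slowly growing class to be exchangeable. We replace it by a condition that is necessary and sufficient. An $\omega$-categorical structure has a non-exchangeable invariant random expansion of growth exponent at most $\beta$ if and only if it has a nontrivial reduct of growth exponent at most $\beta$. For free amalgamation classes with relations of arity greater than $k$, we raise the admissible growth from $\exp(n^{k+o(1)})$ to $\exp(n^{k+1-o(1)})$. The natural bound $\exp(o(n^{k+1}))$ holds exactly when $k\le 2$; for larger $k$ the Ruzsa--Szemer\'edi problem intervenes.

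In the last part we settle their question on structures without nontrivial $\NIP_k$ relations. The answer is positive for $\omega$-categorical structures and negative in general.
\end{abstract}

\textbf{MSC classes:} 03C15, 03C45, 60G09, 60C05, 05C65.

\tableofcontents

\section{Introduction}

Let $\MM$ be a structure with domain $\N$ and let $\CC'$ be a hereditary class of finite structures in another language. An \textbf{invariant random expansion} of $\MM$ by $\CC'$ is an $\Aut(\MM)$-invariant probability measure on the structures with domain $\N$ and age contained in $\CC'$. It is \textbf{exchangeable} if it is invariant under all of $S_\infty$.

Aldous \cite[Problem 6.2]{Ald} asked when an apparently weaker symmetry forces exchangeability. Braunfeld, Jahel and Marimon \cite[Theorem B]{BJM} showed that this happens if $\MM$ is homogeneous, its age is \emph{$k$-overlap closed}, and the number $|\CC'[n]|$ of members of $\CC'$ with domain $[n]$ is $O(e^{n^{k+\delta}})$ for all $\delta>0$. We study the converse question as well.

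\begin{problem}
Given $\MM$, how fast must $\CC'$ grow before a non-exchangeable invariant random expansion of $\MM$ by $\CC'$ can exist?
\end{problem}

We begin with the answer for free amalgamation.

\begin{mainthm}[Theorems \ref{thm:free} and \ref{thm:sharp}]\label{A}
Let $k\ge1$, and let $\MM$ be a homogeneous structure with free amalgamation whose relations all have arity greater than $k$. Every invariant random expansion of $\MM$ by $\CC'$ is exchangeable if
\begin{enumerate}
\item $k\le2$ and $\log|\CC'[n]|=o(n^{k+1})$; or
\item $k\ge3$ and $\log|\CC'[n]|=O\big(n^{k+1}e^{-C\sqrt{\log n}}\big)$ for every $C$.
\end{enumerate}
In (1), $o$ cannot be replaced by $O$. For each $k\ge3$ there is a finitely bounded homogeneous $(k+1)$-hypergraph with free amalgamation for which $\log|\CC'[n]|=o(n^{k+1})$ is not sufficient.
\end{mainthm}

For $3$-hypergraphs, \cite[Theorem A]{BJM} needs finitely many forbidden structures and growth $\exp(n^{2+o(1)})$. Theorem \ref{A} allows any forbidden structures and the optimal growth $\exp(o(n^3))$. It answers \cite[Question 7.1]{BJM}, with almost a full power of $n$ to spare. We also prove that all these classes are $k$-overlap closed (Corollary \ref{cor:overlap}), and that disjoint $2$- and $(k+2)$-amalgamation give the bound $o(n^{k+1})$ for every $k$ (Theorem \ref{thm:dap}).

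The idea is as follows. Suppose that we can list $m$ tuples from $[n]$ and decide independently, within the age of $\MM$, whether each induces $H$ or $H'$. If a random expansion treats $H$ and $H'$ differently, then it reveals $\Omega(m)$ bits about our decisions, so $\log|\CC'[n]|=\Omega(m)$. Our main theorem says that this one mechanism accounts for every instance of forced exchangeability. It is stated for consistent random expansions of a class (Definition \ref{def:cre}), which cover the invariant random expansions of all $\omega$-categorical structures.

\begin{mainthm}[Corollary \ref{cor:B}]\label{B}
Let $\CC$ be a hereditary class with finitely many members on each finite set, and let $\beta\ge1$ be real. Call a class \emph{slow} if its labelled growth rate is $O(e^{n^{\beta+\delta}})$ for all $\delta>0$. The following are equivalent.
\begin{enumerate}
\item Every consistent random expansion of $\CC$ by a slow class is exchangeable.
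\item No nontrivial reduct of $\CC$ is slow.
\item Any two members of $\CC$ with the same domain are joined by a finite chain whose consecutive terms can be switched independently on at least $n^{\beta+\alpha}$ tuples from $[n]$, for some $\alpha>0$ and infinitely many $n$.
\end{enumerate}
The implication $(3)\Rightarrow(1)$ holds for every hereditary class.
\end{mainthm}

A $k$-overlap closed class satisfies (3) with $\beta=k$ and chains of one step, so this contains \cite[Theorem B]{BJM}. The equivalence of (1) and (2) says that randomness does not help: a slow non-exchangeable expansion can always be replaced by a deterministic one. In the text we measure classes by VC-dimension and prove the equivalence at every scale of growth, losing only a constant factor (Theorem \ref{thm:main}). This addresses \cite[Problem 3 and Question 7.3]{BJM}.

Earlier work gives sufficient conditions. Angel, Kechris and Lyons \cite{AKL} treated random orderings by a random pasting construction, which \cite{BJM} extends. Crane and Towsner \cite{CrT} and Ackerman \cite{Ack} represented invariant random expansions under disjoint $n$-amalgamation for all $n$. Jahel and Tsankov \cite{JT} and Tsankov \cite{Tsa} treated unary expansions. Hrushovski \cite[Theorem B.8]{Hru} related higher amalgamation to invariant Keisler measures.

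Our tools come from other areas. Bounding the shattering of an average by testing it against random signs is standard in learning theory; see \cite{BY} for a related use in model theory. Harms, Wild and Zamaraev \cite{HWZ} bound the speed of a graph class by derandomising adjacency sketches, which is an analogue of $(2)\Rightarrow(1)$. Lemma \ref{lem:cube} is a form of a lemma of Kerr and Li \cite{KL}, and we prove it by the splitting method of Mendelson and Vershynin \cite{MV}. Lemma \ref{lem:system} is a lattice version of a construction of Gowers and Janzer \cite{GJ}, which descends from Behrend's \cite{Beh}.

\subsection{Higher-arity dependence}

In \cite[Question 7.2]{BJM} it is asked whether overlap closedness can be replaced by the absence of nontrivial definable $\NIP_k$ relations (Definition \ref{def:ip}).

\begin{mainthm}[Theorem \ref{thm:ip} and Proposition \ref{prop:euclid}]\label{C}
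Let $k\ge1$ and let $\MM$ be $\omega$-categorical. The following are equivalent.
\begin{enumerate}
\item Every $\emptyset$-definable $\NIP_k$ relation of $\MM$ is definable from equality.
\item Every invariant random expansion of $\MM$ by an $\NIP_k$ class is exchangeable.
\end{enumerate}
Classes with $\log|\CC'[n]|=o(n^{k+1})$ are $\NIP_k$. For each $k$, there is a $k$-transitive homogeneous structure in an infinite language that satisfies (1) and has a non-exchangeable invariant random expansion by $k$-hypergraphs.
\end{mainthm}

The positive half rests on the theorem of Chernikov and Towsner \cite{ChT} that averaging preserves $\NIP_k$, due to Ben Yaacov \cite{BY} for $k=1$. The counterexample also shows that the finiteness hypothesis in Theorem \ref{B} is needed. That hypothesis can be dropped if real-valued structures are allowed (Theorem \ref{thm:real}).

\subsection{Structure of the paper and notation}

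Section \ref{sec:prelim} contains definitions. Section \ref{sec:main} proves Theorem \ref{B} and then Theorem \ref{A}. Section \ref{sec:ip} proves Theorem \ref{C} and treats real-valued structures. Section \ref{sec:q} lists what remains open. As in \cite{BJM}, $\CC$ is the base class and $\CC'$ is the class we expand by. We write $[n]=\{1,\dots,n\}$, and logarithms are natural unless marked otherwise.

\section{Preliminaries}\label{sec:prelim}

\subsection{Classes and amalgamation}

Languages are countable and relational. A \textbf{class} is a set of finite structures with domains in $\N$, closed under isomorphism and substructures, with members of every size. Its members with domain $[n]$ form $\CC[n]$, and $n\mapsto|\CC[n]|$ is its \textbf{labelled growth rate}. Following \cite{BJM}, relations of the base class hold only of tuples without repetitions.

We identify an injective $r$-tuple $\theta$ from a structure $A$ with a map $[r]\to A$. We write $A_\theta$ for the structure on $[r]$ that makes $\theta$ an embedding.

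A class has \textbf{free amalgamation} if, whenever two members agree on the intersection of their domains, their union with no further relations is a member. A structure is \textbf{irreducible} if any two distinct points lie in a common tuple of one of its relations.

\begin{fact}\label{fact:irr}
If $\CC$ has free amalgamation and all irreducible substructures of a finite structure $A$ are in $\CC$, then $A\in\CC$.
\end{fact}

Indeed, if no related tuple contains both $x$ and $y$, then $A$ is the union of $A\setminus\{x\}$ and $A\setminus\{y\}$, and induction applies.

\begin{definition}
A class $\CC$ has \textbf{disjoint $j$-amalgamation} ($j$-DAP) if the following holds. Let $K_1,\dots,K_j$ be disjoint subsets of a finite set $D$, and let $A_1,\dots,A_j\in\CC$ have domains $D\setminus K_1,\dots,D\setminus K_j$ and agree pairwise on their common points. Then some member of $\CC$ with domain $D$ induces every $A_i$.
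\end{definition}

\subsection{Random expansions and reducts}

\begin{definition}[\cite{AKL,BJM}]\label{def:cre}
A \textbf{consistent random expansion} of $\CC$ by $\CC'$ assigns to each $A\in\CC$ the law $\P_A$ of a random member $A'$ of $\CC'$ with the same domain, so that $A'_\theta$ has law $\P_{A_\theta}$ for every injective tuple $\theta$. It is \textbf{exchangeable} if, for each $r$, the law $\P_H$ is the same for all $H\in\CC[r]$.
\end{definition}

For homogeneous $\MM$, invariant random expansions of $\MM$ correspond to consistent random expansions of its age \cite[Section 2.3]{BJM}. An $\omega$-categorical structure becomes homogeneous, with the same automorphisms, when we name all $\emptyset$-definable sets of injective tuples. Its age $\CC$ then has every $\CC[r]$ finite.

\begin{definition}
Let $R\subseteq\CC[r]$. For $A\in\CC$, let $A^R$ be the structure on the same domain with one $r$-ary relation, consisting of the injective tuples $\theta$ with $A_\theta\in R$. The class $\CC_R=\{A^R:A\in\CC\}$ is a \textbf{reduct} of $\CC$. We say that $R$ \textbf{separates} $H,H'\in\CC[r]$ if it contains exactly one of them. The reduct is \textbf{nontrivial} if $R$ separates some pair.
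\end{definition}

Taking $\P_A$ to be the point mass at $A^R$ gives the \textbf{deterministic expansion} of $\CC$ by $\CC_R$. It has $\P_H\ne\P_{H'}$ whenever $R$ separates $H$ and $H'$.

\subsection{Dimension and scales of growth}

A family $\FF\subseteq\{0,1\}^I$ \textbf{shatters} $J\subseteq I$ if its restriction to $J$ is all of $\{0,1\}^J$. Its \textbf{VC-dimension} is the supremum of the sizes of finite shattered sets.

\begin{fact}[Sauer \cite{Sau}, Shelah \cite{She}]\label{fact:ss}
If $I$ is finite and $\FF\subseteq\{0,1\}^I$ has VC-dimension at most $d$, then $|\FF|\le\sum_{j\le d}\binom{|I|}{j}$.
\end{fact}

We estimate such sums by
\begin{equation}\label{eq:binom}
\sum_{j\le d}\binom{N}{j}\le x^{-d}(1+x)^N\le x^{-d}e^{xN}\qquad(0<x\le1).
\end{equation}

View a structure on $[n]$ as an assignment of truth values to the atomic statements about $[n]$. The \textbf{dimension} $\dim_\CC(n)$ is the VC-dimension of $\CC[n]$. Then
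\begin{equation}\label{eq:dim}
\dim_\CC(n)\le\log_2|\CC[n]|,\qquad \log|\CC[n]|=O(\dim_\CC(n)\log n)\ \text{ in a finite language},
\end{equation}
where the second estimate follows from Fact \ref{fact:ss}.

\begin{definition}
A \textbf{scale} is a nonempty set $\II$ of functions $\N\to[0,\infty]$ that is closed under sums and under passing to eventually smaller functions. A class $\CC$ is \textbf{$\II$-small} if $\dim_\CC\in\II$.
\end{definition}

Examples are $O(g)$, $o(g)$ and $\II_\beta=\bigcap_{\delta>0}O(n^{\beta+\delta})$. By \eqref{eq:dim}, $\log|\CC[n]|\in\II$ implies that $\CC$ is $\II$-small.

\section{Invariance and exchangeability}\label{sec:main}

\subsection{When invariance implies exchangeability}

\begin{definition}
For distinct $H,H'\in\CC[r]$, the \textbf{switching number} $\sw_{H,H'}(n)$ is the largest size of a set $\Theta$ of injective $r$-tuples from $[n]$ with the following property. For every $S\subseteq\Theta$ there is $A\in\CC[n]$ with $A_\theta=H$ for $\theta\in S$ and $A_\theta=H'$ for $\theta\in\Theta\setminus S$.

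The \textbf{$\II$-switching graph} on $\CC[r]$ joins $H$ to $H'$ when $\sw_{H,H'}\notin\II$. The class $\CC$ is \textbf{$\II$-connected} if this graph is connected for every $r$.
\end{definition}

The first two lemmas show that an expansion which distinguishes $H$ from $H'$ must have dimension at least of the order of their switching number.

\begin{lemma}\label{lem:signs}
Let $I$ be finite, $\FF\subseteq[0,1]^I$, $h\in[0,1]^I$ and $\eps>0$. Suppose that for every $\sigma\in\{\pm1\}^I$ some $f\in\FF$ has $\sum_i\sigma_i(f_i-h_i)\ge\eps|I|$. Then $\log|\FF|\ge\eps^2|I|/2$.
\end{lemma}

\begin{proof}
By Hoeffding's inequality, a fixed $f$ satisfies the inequality for at most a fraction $e^{-\eps^2|I|/2}$ of all $\sigma$.
\end{proof}

\begin{lemma}\label{lem:switch}
Suppose that a consistent random expansion of $\CC$ by $\CC'$ has $\P_H\ne\P_{H'}$, where $H,H'\in\CC[r]$. Then there is $K$ with $\sw_{H,H'}(n)\le K\dim_{\CC'}(n)$ for all $n$.
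\end{lemma}

\begin{proof}
The law of a random structure is determined by the probabilities of finite conjunctions of atomic statements. So, after possibly exchanging $H$ and $H'$, there are a conjunction $\psi(x_1,\dots,x_r)$ of $q\ge1$ atomic formulas and numbers $h$ and $\eps>0$ with
\[\P_H(\psi(1,\dots,r))=h+\eps,\qquad \P_{H'}(\psi(1,\dots,r))=h-\eps.\]
Let $\Theta$ witness $m=\sw_{H,H'}(n)$. For $A'\in\CC'[n]$, let $f^{A'}\in\{0,1\}^\Theta$ record which $\theta$ satisfy $\psi$ in $A'$. Let $\FF$ be the set of these vectors.

Given $\sigma\in\{\pm1\}^\Theta$, choose $A\in\CC[n]$ with $A_\theta=H$ when $\sigma_\theta=1$ and $A_\theta=H'$ otherwise. If $A'$ has law $\P_A$, consistency gives
\[\mathbb E\sum_{\theta\in\Theta}\sigma_\theta(f^{A'}_\theta-h)=\eps m.\]
Some outcome attains at least the mean, so Lemma \ref{lem:signs} gives $\log|\FF|\ge\eps^2m/2$.

On the other hand, $f^{A'}$ is determined by the truth values of a fixed list of at most $qm$ atomic statements. Fact \ref{fact:ss} and \eqref{eq:binom}, with $x=\eps^2/(4q)$, give
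\[\log|\FF|\le\dim_{\CC'}(n)\log(4q/\eps^2)+\eps^2m/4.\]
Hence $K=4\eps^{-2}\log(4q/\eps^2)$ works.
\end{proof}

For the converse, we must pass from switching between $R$ and its complement to switching between two fixed structures.

\begin{lemma}[cf.\ \cite{KL,MV}]\label{lem:cube}
Let $Q$ be a finite set and let $\pi:Q\to\{0,1\}$ be onto, with fibres $Q_0,Q_1$. There is $c>0$ with the following property. If $I$ is finite and $\pi$, applied coordinatewise, maps $\GG\subseteq Q^I$ onto $\{0,1\}^I$, then there are $a\in Q_0$, $b\in Q_1$ and $J\subseteq I$ with $|J|\ge c|I|$ and $\{a,b\}^J\subseteq\GG|_J$.
\end{lemma}

\begin{proof}
Let $q=|Q|$ and $m=|I|\ge1$. By discarding elements we may assume that $\pi$ is a bijection from $\GG$ to $\{0,1\}^I$. A \emph{cube} of $\EE\subseteq\GG$ is a set $J\subseteq I$, together with pairs $(a_j,b_j)\in Q_0\times Q_1$ for $j\in J$, such that $\prod_{j\in J}\{a_j,b_j\}\subseteq\EE|_J$. Let $N(\EE)$ be the number of cubes. If $\EE\ne\emptyset$ then $N(\EE)\ge1$, since $J=\emptyset$ is allowed.

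Suppose that $|\EE|\ge2^{m/2}$, and let $g$ be uniform in $\EE$. Then $\pi(g)$ has at least $m/2$ bits of entropy, so some coordinate $\pi(g_i)$ has at least half a bit. The binary entropy of $1/10$ is less than $1/2$, so $\pi(g_i)$ takes each value with probability at least $1/10$. Hence there are $a\in Q_0$ and $b\in Q_1$ such that $\EE_a=\{g\in\EE:g_i=a\}$ and $\EE_b=\{g\in\EE:g_i=b\}$ both have size at least $|\EE|/(10q)$.

A cube of $\EE_a$ or of $\EE_b$ is a cube of $\EE$ avoiding $i$. A cube of both yields a second cube of $\EE$, by adding the coordinate $i$ with the pair $(a,b)$. Thus $N(\EE)\ge N(\EE_a)+N(\EE_b)$. By induction on the integer $t\ge0$,
\[|\EE|\ge2^{m/2}(10q)^t\quad\Longrightarrow\quad N(\EE)\ge2^{t+1}.\]
Therefore $N(\GG)\ge2^{\gamma m}$, where $\gamma=1/(2\log_2(10q))$.

Let $d$ be the largest size of a cube of $\GG$, and put $x=\gamma/(2q^2)$. Then
\[2^{\gamma m}\le\sum_{j\le d}\binom mj q^{2j}\le x^{-d}(1+xq^2)^m\le x^{-d}e^{\gamma m/2}.\]
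Since $\log2>1/2$, we get $d\ge c'm$ with $c'>0$ depending only on $q$. In a cube of size $d$, some pair $(a,b)$ occurs in at least $d/q^2$ coordinates. These form $J$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\CC$ be a class, $\II$ a scale and $H,H'\in\CC[r]$. Consider the following statements.
\begin{enumerate}
\item[(a)] $H$ and $H'$ lie in the same component of the $\II$-switching graph.
\item[(b)] $\P_H=\P_{H'}$ in every consistent random expansion of $\CC$ by an $\II$-small class.
\item[(c)] No $R\subseteq\CC[r]$ for which $\CC_R$ is $\II$-small separates $H$ and $H'$.
\end{enumerate}
Then $(a)\Rightarrow(b)\Rightarrow(c)$. If $\CC[r]$ is finite, all three are equivalent.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:switch}, an expansion by an $\II$-small class assigns equal laws to the two ends of each edge of the switching graph. So (a) implies (b). Deterministic expansions show that (b) implies (c).

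Suppose that $\CC[r]$ is finite and (a) fails. Let $R$ be the component of $H$, so that $R$ separates $H$ and $H'$. A set of atomic statements shattered by $\CC_R[n]$ is given by a set $\Theta$ of injective $r$-tuples. Apply Lemma \ref{lem:cube} with $Q=\CC[r]$, with $\pi$ the indicator of $R$, and with $\GG=\{(A_\theta)_{\theta\in\Theta}:A\in\CC[n]\}$. We obtain
\[c\,\dim_{\CC_R}(n)\le\sum_{G\in R}\ \sum_{G'\in\CC[r]\setminus R}\sw_{G,G'}(n).\]
No edge leaves $R$, so each of the finitely many summands is in $\II$. Hence $\CC_R$ is $\II$-small and (c) fails.
\end{proof}

\begin{corollary}\label{cor:B}
Theorem \ref{B} holds.
\end{corollary}

\begin{proof}
Condition (3) says that $\CC$ is $\II_\beta$-connected. A class is slow exactly when $\log|\CC[n]|\in\II_\beta$. By \eqref{eq:dim}, slow classes are $\II_\beta$-small, and $\II_\beta$-small reducts are slow. Now apply Theorem \ref{thm:main}.
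\end{proof}

\begin{remark}\label{rem:overlap}
A class with relations of arity greater than $k$ is \textbf{$k$-overlap closed} \cite[Definition 3.4]{BJM} if, for each $r>k$, there is $\alpha>0$ such that for arbitrarily large $n$ some $r$-uniform hypergraph on $[n]$ has the following properties. It has $\Omega(n^{k+\alpha})$ hyperedges, any two meeting in at most $k$ points. Moreover, for all $H,H'\in\CC[r]$, any way of pasting copies of $H$ and $H'$ onto the hyperedges is induced on them by some member of $\CC[n]$.

Enumerating each hyperedge once shows that the $\II_k$-switching graphs of such a class are complete. So Theorem \ref{thm:main} recovers \cite[Theorem 3.7]{BJM}.
\end{remark}

Theorem \ref{thm:main} also says when invariance under one group implies invariance under a larger one.

\begin{corollary}
Let $G_0\le G\le S_\infty$ with $G_0$ closed and oligomorphic, and let $\II$ be a scale. The following are equivalent.
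\begin{enumerate}
\item Every $G_0$-invariant random structure on $\N$ with age in an $\II$-small class is $G$-invariant.
\item $G$ preserves every $G_0$-invariant relation $R$ on injective tuples for which the age of $(\N,R)$ is $\II$-small.
\end{enumerate}
\end{corollary}

\begin{proof}
Point masses give $(1)\Rightarrow(2)$. For the converse, write $G_0=\Aut(\MM)$ with $\MM$ homogeneous and $\omega$-categorical. For $g\in G$ and any injective tuple $\theta$, the pair $\MM_\theta,\MM_{g\theta}$ satisfies (c), and hence (b).
\end{proof}

Apply Theorem \ref{thm:main} with $\II=O(\dim_{\CC'})$. If all $\CC[r]$ are finite, a non-exchangeable expansion by $\CC'$ yields a nontrivial reduct with
\[\dim_{\CC_R}=O(\dim_{\CC'}),\qquad\text{and so}\qquad\log|\CC_R[n]|=O(\log n\cdot\log|\CC'[n]|).\]

\begin{example}[The factor $\log n$ is needed]
Let $\CC$ be the class of equivalence relations. Colouring the equivalence classes by independent fair coins is a non-exchangeable expansion of growth $2^n$.

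Now let $R\subseteq\CC[r]$ give a nontrivial reduct. Any partition can be made discrete one point at a time, so $R$ separates some $H$ and $H'$, where $H'$ arises from $H$ by making one point $a$ a singleton. Take $m$ disjoint copies of $H\setminus\{a\}$ and $m$ further points. Place each further point in the former class of $a$ in any one of the copies. The reduct determines all these choices, so $|\CC_R[rm]|\ge m^m$.
\end{example}

\begin{example}[Partial orders]
Partial orders are not $1$-overlap closed, because two-element chains can be pasted cyclically around a cycle. However, let $H'$ arise from a partial order $H$ by deleting a covering pair $a<b$. Replace $a$ and $b$ by antichains of size $N$. Any set of comparabilities from the first antichain to the second then gives a partial order, so $\sw_{H,H'}(n)=\Omega(n^2)$.

Repeated deletions lead to an antichain. Hence every consistent random expansion of partial orders by a class of growth $\exp(o(n^2))$ is exchangeable.
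\end{example}

\subsection{Free amalgamation classes}

By Fact \ref{fact:irr}, to paste structures together we only have to prevent new irreducible sets from appearing. The following hypergraphs do this.

\begin{definition}
Let $0\le t\le r$. A \textbf{$(t,r)$-system} is a set $W$ of transversals of disjoint sets $V_1,\dots,V_r$ with the following property. If $F\subseteq\bigcup W$, any two points of $F$ lie in a common member of $W$, and $|F\cap w|\ge t$ for some $w\in W$, then $F\subseteq w$.
\end{definition}

Taking $F\in W$ shows that distinct members meet in fewer than $t$ points.

\begin{lemma}[cf.\ \cite{GJ}]\label{lem:system}
Fix $t\le r$. For all large $N$ there is a $(t,r)$-system with parts of size at most $N$ that has $N^t$ members if $t\le1$, and at least $N^te^{-C\sqrt{\log N}}$ members if $t\ge2$. Here $C$ depends only on $t$ and $r$.
\end{lemma}

\begin{proof}
For $t=0$ take one transversal, and for $t=1$ take $N$ disjoint ones. For $t\ge2$, put
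\[L=tr^t,\qquad d=\lceil\sqrt{\log N}\rceil,\qquad q=\lfloor N^{1/d}/L\rfloor.\]
Consider the $q^{dt}$ polynomials $p(X)=\sum_{j<t}a_jX^j$ with coefficients $a_j\in\{0,\dots,q-1\}^d$. The Gram matrix $(\langle a_j,a_l\rangle)_{j,l}$ takes at most $(dq^2)^{t^2}$ values. Let $P$ be a largest set of polynomials with the same Gram matrix. For large $N$,
\[|P|\ge N^t(2L)^{-dt}(dN^{2/d})^{-t^2}\ge N^te^{-C\sqrt{\log N}}.\]
Let $V_i=\{i\}\times\{0,\dots,Lq-1\}^d$, so that $|V_i|\le N$. Let $W$ consist of the sets $w_p=\{(i,p(i)):i\in[r]\}$ for $p\in P$. These are distinct because $r\ge t$.

Suppose that any two points of $F$ lie in a member of $W$, and that $|F\cap w_p|\ge t$. Then $F=\{(i,y_i):i\in I\}$ for some $I\subseteq[r]$, and $y_j=p(j)$ for all $j$ in a $t$-set $J\subseteq I$. For fixed $u,v$, the number $\langle p'(u),p'(v)\rangle$ is the same for all $p'\in P$. Hence
\[\langle y_u,y_v\rangle=\langle p(u),p(v)\rangle\qquad(u,v\in I).\]
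Given $i\in I$, Lagrange interpolation gives scalars $\lambda_j$ with $p(i)=\sum_{j\in J}\lambda_jp(j)$. Expanding in inner products,
\[\Big\|y_i-\sum_{j\in J}\lambda_jy_j\Big\|^2=\Big\|p(i)-\sum_{j\in J}\lambda_jp(j)\Big\|^2=0.\]
So $y_i=p(i)$, and $F\subseteq w_p$.
\end{proof}

The next corollary answers the question posed after \cite[Question 7.1]{BJM}. It also removes the hypothesis of overlap closedness from \cite[Theorem C]{BJM}.

\begin{corollary}\label{cor:overlap}
Every free amalgamation class whose relations have arity greater than $k\ge1$ is $k$-overlap closed, with $n^{k+1-o(1)}$ hyperedges for each $r>k$.
\end{corollary}

\begin{proof}
Paste members of $\CC[r]$ onto the members of a $(k+1,r)$-system, and add no other relations. The pasted structures do not interfere, since they overlap in at most $k$ points. An irreducible set with more than one point contains a related tuple, and so contains $k+1$ points of some member of the system. It therefore lies inside that member. Apply Fact \ref{fact:irr}.
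\end{proof}

To get the sharp bound for $k\le2$ we use the freedom to move along a chain. This lowers the parameter of the system from $k+1$ to $k-1$.

\begin{theorem}\label{thm:free}
Let $\CC$ be a free amalgamation class whose relations have arity greater than $k\ge1$. Let $\II=o(n^{k+1})$ if $k\le2$, and $\II=\bigcap_C O(n^{k+1}e^{-C\sqrt{\log n}})$ if $k\ge3$. Then $\CC$ is $\II$-connected. Hence every consistent random expansion of $\CC$ by an $\II$-small class is exchangeable.
\end{theorem}

\begin{proof}
For $r\le k$ the set $\CC[r]$ has one element, so let $r>k$. Take $H\in\CC[r]$ and distinct $u,v\in[r]$. Let $H^-$ be $H$ with all related tuples containing both $u$ and $v$ deleted. It is the union of $H\setminus\{u\}$ and $H\setminus\{v\}$, so $H^-\in\CC$. Doing this for all pairs leads from $H$ to the structure with no related tuples. It therefore suffices to show that $\sw_{H,H^-}\notin\II$ whenever $H^-\ne H$.

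Let $N=\lfloor n/r\rfloor$. Take a $(k-1,r-2)$-system $W$ from Lemma \ref{lem:system}, with parts $V_i$ indexed by $[r]\setminus\{u,v\}$. Add two parts $V_u,V_v$ of size $N$, and regard all the parts as disjoint subsets of $[n]$. Let $\Theta$ consist of the $\theta\in\prod_{i\in[r]}V_i$ whose coordinates outside $\{u,v\}$ form a member of $W$. Given $S\subseteq\Theta$, let $A$ be the structure on $[n]$ whose related tuples are the images of those of $H$ under $\theta\in S$ and of those of $H^-$ under $\theta\in\Theta\setminus S$.

We first check that each $A_\theta$ is as prescribed. Suppose that a related tuple lies inside $\theta$ and was placed by $\theta'$. Then $\theta$ and $\theta'$ agree on its coordinates. If these omit $u$ or $v$, the tuple is present in both $H$ and $H^-$. Otherwise it has at least $k-1$ further coordinates. So $\theta$ and $\theta'$ use the same member of $W$, and $\theta=\theta'$.

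Next let $F$ be an irreducible subset of $A$ with at least two points. It has at most one point in each of $V_u$ and $V_v$. The set $F_0=F\setminus(V_u\cup V_v)$ lies in $\bigcup W$, and any two of its points lie in a member of $W$. Since $F$ contains a related tuple, $F_0$ has at least $k-1$ points in some $w\in W$. Thus $F_0\subseteq w$, and $F$ lies inside some $\theta\in\Theta$. Single points carry no relations, so Fact \ref{fact:irr} gives $A\in\CC$.

Hence $\sw_{H,H^-}(n)\ge N^2|W|$. This is $\Omega(n^{k+1})$ if $k\le2$. If $k\ge3$, it is at least $n^{k+1}e^{-C\sqrt{\log n}}$ for some $C$ and all large $n$.
\end{proof}

The class of all $(k+1)$-hypergraphs, expanded deterministically by itself, shows that $o(n^{k+1})$ cannot be replaced by $O(n^{k+1})$.

\subsection{Classes with disjoint amalgamation}

The following result was obtained in \cite[Corollary 3.13]{BJM} for growth $\exp(n^{k+o(1)})$, assuming $j$-DAP for all $j$.

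\begin{theorem}\label{thm:dap}
Let $\CC$ have relations of arity greater than $k\ge1$, and suppose that it has $2$-DAP and $(k+2)$-DAP. Then $\CC$ is $o(n^{k+1})$-connected. Hence every consistent random expansion of $\CC$ by a class of growth $\exp(o(n^{k+1}))$ is exchangeable.
\end{theorem}

\begin{proof}
Apply $(k+2)$-DAP to the singletons of $U$ and the set $D\setminus T$ to obtain the following.
\begin{quote}
$(*)$ Let $U\subseteq T\subseteq D$ with $|U|=k+1$. Let $A,B\in\CC$ have domains $D$ and $T$, and agree on $T\setminus\{u\}$ for each $u\in U$. Then some member of $\CC$ with domain $D$ induces $B$ on $T$ and agrees with $A$ on every set not containing $U$.
\end{quote}
Let $r>k$, and let $U\subseteq[r]$ have size $k+1$. Call $H,H'\in\CC[r]$ \emph{$U$-close} if they agree on every set not containing $U$.

Suppose that $H\ne H'$ are $U$-close. Replace each point of $U$ by $N$ copies, and let $\Theta$ be the $N^{k+1}$ tuples that choose one copy of each and keep the other points. Duplicating one point at a time by $2$-DAP gives $A\in\CC$ with $A_\theta=H$ for all $\theta\in\Theta$. By $(*)$ we may change any one $A_\theta$ to $H'$. This does not affect the other tuples, since none of them contains $\theta(U)$. Repeating this realises every subset of $\Theta$. Extra points can be added by $2$-DAP, so $\sw_{H,H'}(n)=\Omega(n^{k+1})$.

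It remains to join arbitrary $H,H'\in\CC[r]$ by such steps. List the $(k+1)$-subsets $U_1,U_2,\dots$ of $[r]$ in colexicographic order. The \emph{top} of a set with more than $k$ points is the set of its $k+1$ largest points. Starting from $H_0=H$, we build $H_i$ agreeing with $H'$ on all sets whose top is among $U_1,\dots,U_i$.

Let $T=U_i\cup\{x\in[r]:x<\min U_i\}$. For $u\in U_i$, the set $T\setminus\{u\}$ has at most $k$ points or has a top earlier than $U_i$. So $H_{i-1}$ and $H'$ agree on it. By $(*)$ there is $H_i$ that is $U_i$-close to $H_{i-1}$ and agrees with $H'$ on $T$. Sets with top $U_i$ lie in $T$, and sets with an earlier top do not contain $U_i$. So $H_i$ is as required, and the last $H_i$ is $H'$.
\end{proof}

For $k=2$, one cannot replace $4$-DAP by $3$-DAP. Parity $3$-hypergraphs have $2$-DAP and $3$-DAP, and have a non-exchangeable expansion by graphs \cite[Sections 2.2 and 3.4]{BJM}.

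\subsection{When invariance does not imply exchangeability: clique reducts}

We now show that the bound $o(n^{k+1})$ fails for free amalgamation classes when $k\ge3$. Let $\delta(n)n^2$ be the largest number of triangles in an $n$-vertex graph in which no edge lies in two triangles.

\begin{fact}[Ruzsa and Szemer\'edi \cite{RS}]
We have $e^{-O(\sqrt{\log n})}\le\delta(n)=o(1)$.
\end{fact}

Let $\BB_s$ be the class of $s$-uniform hypergraphs in which any $s+1$ vertices that span at least three hyperedges span all $s+1$. We call such a complete $(s+1)$-set a \emph{clique}. The class is finitely bounded. It has free amalgamation, because an $(s+1)$-set containing two points that lie in no common hyperedge spans at most two hyperedges.

Let $K(G)$ be the $(s+1)$-uniform hypergraph of cliques of $G$. Then $\DD_s=\{K(G):G\in\BB_s\}$ is a nontrivial reduct of $\BB_s$.

\begin{theorem}\label{thm:sharp}
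For $s\ge4$ we have $\log|\DD_s[n]|=O\big(n^s\sqrt{\delta(n)}\big)=o(n^s)$. So for every $k\ge3$, the class $\BB_{k+1}$ has a non-exchangeable consistent random expansion by a class of growth $\exp(o(n^{k+1}))$.
\end{theorem}

\begin{proof}
We first reduce to $s=4$. Let $G\in\BB_s[n]$, and let $Y\subseteq[n]$ have size $s-4$. The link of $Y$ is the set of $4$-sets $Z$ with $Y\cup Z\in G$. If a $5$-set $X$ spans three hyperedges of the link, then $X\cup Y$ is a clique of $G$. So the link is in $\BB_4[n]$, and the cliques of all the links determine $K(G)$. Hence $|\DD_s[n]|\le|\DD_4[n]|^{n^{s-4}}$.

Now let $s=4$ and $\delta=\delta(n)$. The set $\BB_4[n]$ contains the complete hypergraph and is closed under intersections. So for each family $\WW$ of $5$-sets there is a least $\langle\WW\rangle\in\BB_4[n]$ containing all $4$-subsets of members of $\WW$. Given $G\in\BB_4[n]$, choose a minimal $\WW\subseteq K(G)$ with $K(\langle\WW\rangle)=K(G)$. This is possible because $\WW=K(G)$ satisfies the equation. We show that $\WW$ is small.

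For $X\in\WW$, put $G_X=\langle\WW\setminus\{X\}\rangle$. By minimality $X$ is not a clique of $G_X$, so at most two of its $4$-subsets are in $G_X$. We can therefore fix a partition of $X$ into a pair $e$, its \emph{base}, and a triple, its \emph{triangle}, so that
\begin{equation}\label{eq:private}
\text{no $4$-set $Z$ with $e\subseteq Z\subseteq X$ belongs to $G_X$.}
\end{equation}
Fix a pair $e$, and let $m_e$ be the number of members with base $e$. By \eqref{eq:private}, their triangles are edge-disjoint. Let $\Gamma_e$ be the graph formed by these triangles, and call its other triangles \emph{extra}. Let $u_e$ be the number of extra triangles. Each of them takes its three edges from three different members.

\emph{Claim.} If a triple $T$ is extra in both $\Gamma_e$ and $\Gamma_{e'}$, where $e\ne e'$, then $e\cap e'=\emptyset$.

Suppose that $b\in e\cap e'$. Let $X$ be the member with base $e$ that supplies an edge $f$ of $T$. The three $4$-subsets of $e'\cup T$ containing $e'$ lie in members with base $e'$, and these members differ from $X$. So $e'\cup T$ is a clique of $G_X$, and in particular $T\cup\{b\}\in G_X$. For the two edges $f'\ne f$ of $T$ we also have $e\cup f'\in G_X$. Thus $e\cup T$ spans three hyperedges of $G_X$ and is a clique. Then $e\cup f\in G_X$, contradicting \eqref{eq:private}. This proves the claim.

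By the claim, $\sum_eu_e\le\frac n2\binom n3\le n^4/12$. For a fixed $e$, keep each of the $m_e$ triangles independently with probability $p$. Then, for each extra triangle that survives, discard one of the three triangles supplying it. In the union of the remaining triangles no edge lies in two triangles. Taking expectations gives $pm_e-p^3u_e\le\delta n^2$. Summing over $e$, with $p=\delta^{1/3}$,
\[|\WW|\le\frac{\delta n^4}{2p}+\frac{p^2n^4}{12}\le\delta^{2/3}n^4.\]
Finally, $K(G)$ is determined by the set of $4$-subsets of members of $\WW$, which has size at most $5\delta^{2/3}n^4$. By \eqref{eq:binom} with $x=\delta$,
\[\log|\DD_4[n]|\le5\delta^{2/3}n^4\log(1/\delta)+\delta n^4=O(n^4\sqrt\delta).\qedhere\]
\end{proof}

This completes the proof of Theorem \ref{A}.

\begin{remark}
If ``for every $C$'' in Theorem \ref{A}(2) could be replaced by ``for some $C>0$'', then for every $\eps>0$ we would have $\delta(n)\ge e^{-\eps\sqrt{\log n}}$ infinitely often. So that improvement would require beating the Behrend-type lower bound in the Ruzsa--Szemer\'edi problem.
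\end{remark}

\section{The connection with $k$-dependence}\label{sec:ip}

\subsection{The $\omega$-categorical case}

We use the characterisation of $\IP_k$ from \cite[Proposition 5.2]{CPT} as our definition.

\begin{definition}\label{def:ip}
A relation $R$ has $\IP_k$ in a class if its variables can be split into $k+1$ nonempty blocks so that the following holds. For all $m$ and all $S\subseteq[m]^{k+1}$, some member of the class contains tuples $\bar a^j_i$, for $0\le j\le k$ and $i\in[m]$, with
\[R(\bar a^0_{i_0},\dots,\bar a^k_{i_k})\iff(i_0,\dots,i_k)\in S.\]
Otherwise $R$ is $\NIP_k$. A class is $\NIP_k$ if all its relations are. A relation on $\N$ is $\NIP_k$ if it is so in the age of $(\N,R)$.
\end{definition}

\begin{remark}\label{rem:slowNIP}
A class of growth $\exp(o(n^{k+1}))$ is $\NIP_k$. Indeed, for an $r$-ary relation the tuples above involve at most $rm$ points. There are $\exp(o(m^{k+1}))$ choices for the relation on those points and for the tuples. This is too few to realise all $2^{m^{k+1}}$ sets $S$.
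\end{remark}

\begin{fact}[Erd\H{o}s \cite{Erd}]\label{fact:erdos}
For fixed $k$ and $\ell$, a subset of $[m]^{k+1}$ that contains no product of $k+1$ sets of size $\ell$ has size $o(m^{k+1})$.
\end{fact}

\begin{theorem}\label{thm:ip}
Let $\MM$ be $\omega$-categorical and $k\ge1$. Every invariant random expansion of $\MM$ by an $\NIP_k$ class is exchangeable if and only if every $\emptyset$-definable $\NIP_k$ relation of $\MM$ is definable from equality.
\end{theorem}

\begin{proof}
For the forward direction, use the point mass at $(\N,R)$.

Conversely, let $\mu$ be an invariant random expansion by an $\NIP_k$ class $\CC'$, and let $\psi(x_1,\dots,x_r)$ be a conjunction of atomic formulas. The function $p(\bar a)=\mu(\psi(\bar a))$ on $\N^r$ is $\Aut(\MM)$-invariant, so it takes finitely many values. Let $h\in(0,1)$ be at distance $\eps>0$ from these values. The relation $R=\{\bar a:p(\bar a)>h\}$ is $\emptyset$-definable. It suffices to show that every such $R$ is $\NIP_k$, for then every such $p$ is $S_\infty$-invariant, and so is $\mu$. This is a case of the averaging theorem of \cite[Section 10]{ChT}; we include a proof.

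Suppose that $R$ has $\IP_k$, and fix the blocks. For a formula $\chi$ in these variables, let $\FF_\chi\subseteq\{0,1\}^{[m]^{k+1}}$ be the set of truth patterns of $\chi$ on arrays $(\bar a^j_i)$ in members of $\CC'$. For each sign vector $\sigma$ on $[m]^{k+1}$, some array in $\MM$ has $\sigma\cdot(p-h)\ge\eps$ in every position. Taking expectations as in Lemma \ref{lem:switch} and applying Lemma \ref{lem:signs}, we get $\log|\FF_\psi|\ge\eps^2m^{k+1}/2$.

Now let $\chi$ be a conjunct of $\psi$. If $\chi$ omits a block, then $|\FF_\chi|\le2^{m^k}$. Otherwise, since $\CC'$ is $\NIP_k$, there is $\ell$ such that $\FF_\chi$ shatters no product of $k+1$ sets of size $\ell$. By Fact \ref{fact:erdos}, its VC-dimension is $o(m^{k+1})$. Fact \ref{fact:ss} and \eqref{eq:binom}, with $x$ arbitrarily small, give $\log|\FF_\chi|=o(m^{k+1})$. As $|\FF_\psi|\le\prod_\chi|\FF_\chi|$, this is a contradiction.
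\end{proof}

By Theorem \ref{thm:sharp} and Remark \ref{rem:slowNIP}, for $k\ge3$ the limit of $\BB_{k+1}$ has a nontrivial definable $\NIP_k$ relation. So Theorem \ref{thm:ip} does not subsume Theorem \ref{thm:free}.

\subsection{A counterexample in an infinite language}

For $k=1$, the random expansion below is the Gaussian example of Jahel and Perruchaud \cite{JP}.

\begin{prop}\label{prop:euclid}
For each $k\ge1$ there is a $k$-transitive homogeneous structure $\MM$ with the following properties. Every $\Aut(\MM)$-invariant relation that is not definable from equality has $\IP_k$, and $\MM$ has a non-exchangeable invariant random expansion by $k$-hypergraphs.
\end{prop}

\begin{proof}
Let $\EE$ be the class of finite sets equipped with a positive definite rational symmetric matrix $\Gamma$, indexed by their $k$-subsets, with ones on the diagonal. We use one relation symbol for each rational value of an off-diagonal entry $\Gamma(X,Y)$ and each size of $X\cap Y$.

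To amalgamate, view the matrices as Gram matrices of linearly independent unit vectors. Make the two sides orthogonal over the span of the base, which keeps all entries rational. Give the remaining $k$-sets new orthonormal vectors. So $\EE$ has a Fra\"iss\'e limit $\MM$, and it is $k$-transitive.

Let $(g_X)$ be the centred Gaussian process with covariance $\Gamma$ on the $k$-subsets of $\MM$, and make $X$ a hyperedge when $g_X>0$. This expansion is invariant. Two $k$-sets are both hyperedges with probability $\frac14+\frac1{2\pi}\arcsin\Gamma(X,Y)$, so it is not exchangeable.

Let $R$ be invariant and not definable from equality. Identifying variables cannot create $\IP_k$, so we may assume that $R$ separates two matrices in $\EE[r]$. Choose a rational $\lambda>0$ such that both have least eigenvalue at least $4\lambda$. The same bound holds on the segment between them.

Fix $m$ and $0<\eta<\lambda/m^{k+1}$. Subdivide the segment finely at rational points, and pass between consecutive points by changing one symmetric pair of entries at a time. We obtain $\Gamma,\Gamma'\in\EE[r]$, separated by $R$, with $\Gamma\succeq2\lambda\Id$, that differ only at one pair $\{I,J\}$ and there by at most $\eta$.

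Since $|I\cup J|\ge k+1$, we can split $[r]$ into $k+1$ blocks that all meet $I\cup J$. Let $D$ consist of $m$ copies of each block, with projection $\pi:D\to[r]$. Choosing one copy of each block gives a set $\Theta$ of $m^{k+1}$ tuples. For $k$-sets $X,Y\subseteq D$, each lying inside some member of $\Theta$, put
\[\widehat\Gamma(X,Y)=(\Gamma-\lambda\Id)(\pi X,\pi Y)+\lambda\Id(X,Y).\]
For all other $k$-sets use the rows and columns of the identity matrix. Then $\widehat\Gamma$ has unit diagonal, satisfies $\widehat\Gamma\succeq\lambda\Id$, and induces $\Gamma$ on each $\theta\in\Theta$.

The set $\theta(I\cup J)$ lies in no other member of $\Theta$. So changing the entries at the pairs $\{\theta(I),\theta(J)\}$, for $\theta$ in any $S\subseteq\Theta$, switches exactly those tuples to $\Gamma'$. The total change has operator norm at most $\eta m^{k+1}<\lambda$, so the result is in $\EE$. One partition of $[r]$ occurs for infinitely many $m$, and it witnesses $\IP_k$.
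\end{proof}

\subsection{Arbitrary classes and real-valued structures}

In Proposition \ref{prop:euclid}, the expansion detects a real-valued function, although it detects no relation of slow growth. We show that this is the only way in which the criterion can fail.

A \textbf{$[0,1]$-valued structure} interprets each symbol as a function from tuples to $[0,1]$. Classes and consistent random expansions are defined as before. Each $p:\CC[r]\to[0,1]$ defines a real-valued reduct $\CC_p$, with value $p(A_\theta)$ at an injective tuple $\theta$ and value $0$ elsewhere.

A family $\FF\subseteq[0,1]^I$ \textbf{$\eps$-shatters} $J\subseteq I$ if there is $h\in[0,1]^J$ such that, for each $\sigma\in\{\pm1\}^J$, some $f\in\FF$ has $\sigma_j(f_j-h_j)\ge\eps$ for all $j\in J$. Let $\dim^\eps\FF$ be the supremum of the sizes of such sets. A real-valued class $\CC'$ is \textbf{$\II$-small} if $n\mapsto\dim^\eps\CC'[n]$ is in $\II$ for every $\eps>0$.

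\begin{fact}[{\cite[Theorem 1]{MV}}]\label{fact:mv}
There are absolute constants $K,c>0$ such that, for every $\FF\subseteq[0,1]^I$, every probability measure $\nu$ on $I$ and every $0<t<1$, the family $\FF$ is covered by at most $(2/t)^{K\dim^{ct}\FF}$ balls of radius $t$ in $L^2(\nu)$.
\end{fact}

\begin{theorem}\label{thm:real}
Let $\CC$ be any class and $\II$ any scale. Every consistent random expansion of $\CC$ by an $\II$-small $[0,1]$-valued class is exchangeable if and only if, for all $r$, every $p:\CC[r]\to[0,1]$ with $\CC_p$ $\II$-small is constant.
\end{theorem}

\begin{proof}
Deterministic expansions give the forward direction. Conversely, take a non-exchangeable expansion by an $\II$-small class $\CC'$. Moments determine the laws of bounded random variables. So there is a product $\psi(x_1,\dots,x_r)$ of $q$ atomic terms for which $p(H)=\int\psi(1,\dots,r)\,d\P_H$ is not constant. We show that $\CC_p$ is $\II$-small.

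Let $\CC_p[n]$ $\eps$-shatter a set $\Theta$ of $m\ge1$ tuples, with levels $h_\theta$. As in Lemma \ref{lem:switch}, for each $\sigma$ some $A'\in\CC'[n]$ has $\sum_\theta\sigma_\theta(\psi^{A'}(\theta)-h_\theta)\ge\eps m$.

Let $\nu$ be the law of a uniformly chosen factor of $\psi(\theta)$, for a uniformly chosen $\theta\in\Theta$, and let $t=\eps/(2q)$. If $A'$ and $A''$ are within distance $t$ in $L^2(\nu)$, then
\[\sum_\theta|\psi^{A'}(\theta)-\psi^{A''}(\theta)|\le qmt=\eps m/2.\]
Cover $\CC'[n]$ as in Fact \ref{fact:mv}, with centres truncated to $[0,1]$. The vectors $(\psi(\theta))_\theta$ of the centres satisfy the hypothesis of Lemma \ref{lem:signs} with $\eps/2$. Hence
\[\eps^2m/8\le K\log(2/t)\dim^{ct}\CC'[n].\]
So $n\mapsto\dim^\eps\CC_p[n]$ is in $\II$.
\end{proof}

\section{Final questions}\label{sec:q}

For $k\ge3$ we have determined the exponent of the threshold for free amalgamation, and shown that the loss of a factor $n^{o(1)}$ is unavoidable. We have not determined the order of this factor.

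\begin{question}
Can $e^{-C\sqrt{\log n}}$ in Theorem \ref{A}(2) be replaced by $\delta(n)^C$?
\end{question}

By Theorem \ref{B}, an $\omega$-categorical structure with a nontrivial reduct has a critical exponent: the infimum of the $\beta$ for which some nontrivial reduct is slow. For a free amalgamation class with least arity $s\ge2$ among its nonempty relations, Theorem \ref{thm:free} shows that this exponent is $s$.

\begin{question}
Is the critical exponent an integer for every structure that is homogeneous in a finite relational language?
\end{question}

Finally, our criteria concern growth and not arity. The order $(\mathbb Q,<)$ has growth $\exp(n^{1+o(1)})$, yet all its invariant random unary expansions are exchangeable \cite{RN}.

\begin{question}
For which $\omega$-categorical structures is every invariant random expansion of arity at most $k$ exchangeable?
\end{question}

\end{document}
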